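\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\tr}{\operatorname{tr}}
\title{Rearrangements of the Haar system which preserve vector-valued BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We write $\cD$ for the set of dyadic subintervals of $[0,1)$, and $h_I$ for the Haar function with support $I$ and values $\pm1$. A rearrangement is an injection $\tau:\cD\to\cD$. Let $X\neq\{0\}$ be a Banach space. For a finite Haar sum $f=\sum x_Ih_I$ with $x_I\in X$, and for $2\le p\le\infty$, put
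\[
\|f\|_{\BMO(X)}=\sup_{J\in\cD}\Big(\frac1{|J|}\int\Big\|\sum_{I\subseteq J}x_Ih_I\Big\|^2\Big)^{1/2},\qquad
T_pf=\sum\Big(\frac{|I|}{|\tau(I)|}\Big)^{1/p}x_Ih_{\tau(I)} .
\]
Let $T=T_\infty$. Operator norms are computed on finite Haar sums, and $\|T\|$ is the norm of $T$ on scalar BMO. The Carleson constant of $\cL\subseteq\cD$ is
\[
[\![\cL]\!]=\sup_{J\in\cD}\frac1{|J|}\sum_{I\in\cL,\ I\subseteq J}|I| .
\]
P.F.X. M\"uller [M1, Theorem 2] proved that $\|T\|<\infty$ if and only if $\tau$ \emph{preserves the Carleson condition}, that is, $[\![\tau(\cL)]\!]\le M[\![\cL]\!]$ for some $M$ and all $\cL$.

We determine the Banach spaces $X$ for which this theorem remains true in $\BMO(X)$, and we solve the same problem in $L^p(X)$. The answer involves a condition on Gaussian averages in $X^*$, which we call Property $\cA$ (see Section 2). It asks that on a tree of vectors these averages be dominated by an additive weight which is bounded along the branches.

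\begin{theorem}
The following conditions on a Banach space $X$ are equivalent.

(i) $T$ is bounded on $\BMO(X)$ whenever $\tau$ preserves the Carleson condition.

(ii) There is $C$ such that $\|T\|\le\|T:\BMO(X)\to\BMO(X)\|\le C\|T\|$ for every rearrangement.

(iii) $X$ is a UMD space and $X^*$ has Property $\cA$.
\end{theorem}

\begin{theorem}
Let $2\le p<\infty$. The following conditions on $X$ are equivalent.

(i) $T_p$ is bounded on $L^p(X)$ whenever $\tau$ preserves the Carleson condition.

(ii) There is $C$ such that $\|T_p:L^p(X)\to L^p(X)\|\le C\|T\|^{1-2/p}$ for every rearrangement.

(iii) $X$ is a UMD space of cotype $p$ and $X^*$ has Property $\cA$.
\end{theorem}

In both theorems it suffices to test (i) on one length-preserving bijection, which does not depend on $X$ or $p$. The estimates in (ii) are of optimal order, since for bijective $\tau$ the scalar norm of $T_p$ is equivalent to $\|T\|^{1-2/p}$, see [G-M-P].

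Section 6 shows that the conditions of Theorem 1 force $X$ to have type 2. They hold in noncommutative $L^q$ for $2\le q<\infty$. They hold in $\ell^{q_1}(\ell^{q_2}(\cdots\ell^{q_d}))$ exactly when $\infty>q_1\ge\dots\ge q_d\ge2$. In particular M\"uller's theorem fails in $\BMO(L^q)$ for $q<2$. For these spaces we find its replacement, a decomposition property of $\tau$ which is also defined in Section 2.

\begin{theorem}
Let $1<q<2$. Then $T$ is bounded on $\BMO(L^q[0,1])$ if and only if $\tau$ has Property $\cP_q$.
\end{theorem}

The scalar theory began with Semyonov's work [Se] on length-preserving rearrangements. Vector-valued rearrangements were studied by Geiss and M\"uller [G-M] and by M\"uller [M2]. Those papers deal mainly with the adjoint operators; in our notation they contain the following. UMD and cotype $p$ are necessary in Theorem 2. If $\|T\|<\infty$ and $X$ is UMD, then boundedness on one $L^p(X)$ passes to larger exponents and to $\BMO(X)$. Together with Fubini's theorem this already gives the positive statements above for commutative $L^q$ spaces and their iterates. Those extrapolation theorems need a vector-valued estimate to start from, and the cotype obstruction is void for BMO. Theorems 1 and 2 identify the missing condition on $X$. They also show that, for the class of Carleson preserving maps as a whole, cotype is the only obstruction to passing from BMO back to $L^p$. The question of Kamont and M\"uller [K-M] about rearrangements which are scalar \emph{isomorphisms} is a different one and is not treated here.

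\section{The geometric conditions on $X$ and on $\tau$}

For $\cL\subseteq\cD$ let $\cL^*=\bigcup_{I\in\cL}I$ and $\cL\cap J=\{I\in\cL:I\subseteq J\}$. For type, cotype and UMD we refer to [H-N-V-W] and [P].

Let $\gamma_v$ be independent standard Gaussian variables. For a finite family $(y_v)_{v\in R}$ in a Banach space $Y$ put
\[
N(R)=N(y_v:v\in R)=\Big(\E\Big\|\sum_{v\in R}\gamma_vy_v\Big\|^2\Big)^{1/2}.
\]
Multiplying the vectors by numbers in $[0,1]$ does not increase $N$. Listing each vector $b$ times multiplies $N$ by $\sqrt b$. If $Y$ has type $r\in[1,2]$, then so has $L^2(Y)$. Hence there is $\theta\ge1$ such that, for disjoint index sets $R_j$,
\[
N\Big(\bigcup R_j\Big)^r\le\theta\sum N(R_j)^r. \tag{2.1}
\]

A \emph{forest in $Y$} is a finite disjoint union $V$ of rooted trees, with a vector $y_v\in Y$ at each vertex. Let $\Gamma_v$ consist of $v$ and its ancestors. If $v$ is a leaf, $\Gamma_v$ is a \emph{branch}. A \emph{subtree} is a set $S\subseteq V$, possibly empty, with $\Gamma_v\subseteq S$ for all $v\in S$. The forest is \emph{normalized} if $N(\Gamma)\le1$ for every branch. A \emph{weight} is a function $c:V\to[0,\infty)$, and $c(R)=\sum_{v\in R}c(v)$.

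The space $Y$ has \emph{Property $\cA$} with constant $M$ if every normalized forest in $Y$ carries a weight $c$ such that
\begin{align*}
N(S)&\le c(S)\quad\text{for every subtree }S, \tag{2.2}\\
c(\Gamma)&\le M\qquad\text{for every branch }\Gamma. \tag{2.3}
\end{align*}
In a Hilbert space one can take $c(v)=\|y_v\|^2$, increased by $1$ at the roots.

We need a dual form of this property. Let $\cD^n$ be the tree of dyadic intervals of length at least $2^{-n}$.

\begin{lemma}
The following are equivalent.

(i) $Y$ has Property $\cA$ with constant $M$.

(ii) $\E N(S)\le M$ whenever $S$ is a random subtree of a normalized forest and some random branch $\Gamma$ satisfies $\PP(v\in S)\le\PP(v\in\Gamma)$ for all $v$.

(iii) $m^{-1}\sum_sN(S_s)\le M$ whenever $m$ is a power of $2$, $S_0,\dots,S_{m-1}$ are subtrees of a normalized forest $(y_I)_{I\in\cD^n}$, and $\#\{s:I\in S_s\}\le m|I|$ for all $I$.
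\end{lemma}

\begin{proof}
Under (i) we have $\E N(S)\le\E c(S)\le\E c(\Gamma)\le M$, which is (ii). Statement (iii) is a special case of (ii).

Assume (iii). Then $\E N(S)\le M$ for every random subtree of a normalized $\cD^n$ with $\PP(I\in S)\le|I|$: round the probabilities of the nonempty subtrees down to dyadic rationals and pass to the limit.

Let $V$ be a normalized forest. After appending vertices with zero vectors, we may assume that all branches have $l$ vertices. The weights $c\le N(V)$ which satisfy (2.2) form a nonempty compact convex set $\mathcal C$. Truncation at $N(V)$ preserves (2.2). So, for a probability $\nu$ on the branches, linear programming duality gives
\[
\min_{c\in\mathcal C}\int c(\Gamma)\,d\nu
=\max\Big\{\sum_{S\ne\emptyset}\mu_SN(S):\ \mu_S\ge0,\ \sum_{S\ni v}\mu_S\le\nu(v\in\Gamma)\text{ for all }v\Big\}. \tag{2.4}
\]
By the minimax theorem it suffices to bound (2.4) by $M$ for every $\nu$. The left side is continuous in $\nu$. We may therefore assume that the initial and transition probabilities of $\nu$ are positive multiples of $2^{-d}$, for some $d\ge1$. Summing the constraints over the roots gives $\sum\mu_S\le1$. Thus an admissible $\mu$ is the law of a random subtree $S$, the remaining mass being put on $\emptyset$.

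Map the dyadic intervals of generations $d,2d,\dots,ld$ onto $V$ by a map $\pi$, defined from the top down. The proportion of generation $d$ sent to a root is its initial probability. Among the subintervals of $I$ of length $2^{-d}|I|$, the proportion sent to a child of $\pi(I)$ is the corresponding transition probability. Attach $y_{\pi(I)}$ to these intervals and $0$ to the others. This makes $\cD^{ld}$ a normalized forest.

Starting at the roots, choose for each $v\in S$ an interval $I_v\in\pi^{-1}(v)$, uniformly among those inside the interval chosen for its parent. Let $\tilde S$ be the subtree generated by the $I_v$. For $\pi(I)=v$,
\[
\PP(I\in\tilde S)=\PP(v\in S)\,|I|/\nu(v\in\Gamma)\le|I| .
\]
For the other generations the same bound follows by summing over the next generation divisible by $d$. Hence $\E N(S)=\E N(\tilde S)\le M$.
\end{proof}

We turn to the condition in Theorem 3. Let $1<q<2$ and $w_I=|\tau(I)|/|I|$. For a finite collection $\cL$ put
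\[
\kappa(\cL)=\sup_{K\in\cD}\Big(\frac1{|K|}\int\sup_{I\in\cL\cap K}w_I^{q/(2-q)}1_{\tau(I)}\Big)^{1-q/2}.
\]
The rearrangement $\tau$ has \emph{Property $\cP_q$} if there is $M$ such that, for each $J\in\cD$, every finite $\cE$ with $\tau(\cE)^*\subseteq J$ has a partition into collections $\cL_j$ with
\[
\sum_j\kappa(\cL_j)\,|\cL_j^*|\le M|J|. \tag{2.5}
\]
For length-preserving $\tau$ we simply have $\kappa(\cL)=\sup_K(|\tau(\cL\cap K)^*|/|K|)^{1-q/2}$.

Property $\cA$ has a simpler relative which involves no trees. Let $\eta_1,\dots,\eta_n$ be finitely valued random vectors in $Y$, with arbitrary dependence. Let $\eta_1',\dots,\eta_n'$ be independent, with $\eta_j'$ distributed as $\eta_j$. Consider the inequality
\[
\E N(\eta_1,\dots,\eta_n)\le C\,\E N(\eta_1',\dots,\eta_n'), \tag{2.6}
\]
with $C$ depending only on $Y$. Inequalities of this kind were found in $L^1$ by Kwapie\'n and Sch\"utt [K-S]; see also [N-S]. In optimization they are called correlation gap bounds, and they are derived from cost sharing schemes which resemble our weights [A-D-S-Y]. We show in Section 6 that Property $\cA$ implies (2.6), but that (2.6) cannot take its place in Theorem 1.

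\section{Rearrangements inducing bounded operators on $\BMO(X)$}

This section contains the estimates (ii) of Theorems 1 and 2. The main point is that Property $\cA$ improves itself. The parameter $b$ below produces the correct power of $\|T\|$.

\begin{lemma}
Let $Y$ have Property $\cA$ and type $r\in[1,2]$. There is $C$ such that for every forest in $Y$ and every integer $b\ge1$ there is a weight $c$ with
\begin{align*}
c(\Gamma)&\le C\,N(\Gamma)^r&&\text{for every branch }\Gamma, \tag{3.1}\\
b^{r/2}N(R)^r&\le c(S)+b\,c(R)&&\text{for every subtree }S\text{ and every }R\subseteq S. \tag{3.2}
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $C_1=2\theta(3M)^r$. We show that a normalized forest has a weight $c_1$ with $c_1(\Gamma)\le C_1$ for all branches and $N(S)^r\le c_1(S)$ for all subtrees.

Let $c_0$ satisfy (2.2) and (2.3), and let $S\ne\emptyset$ be a subtree. List $S$ in depth-first order, so that each vertex is immediately followed by all its descendants in $S$. Cut the list into consecutive blocks, closing a block as soon as its $c_0$-weight reaches $M$. There are at most $1+c_0(S)/M$ blocks, each of weight at most $2M$.

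Let $v$ be the first vertex of a block $B$. An ancestor of a member of $B$ lies in $B$ or is an ancestor of $v$. Hence $B\cup\Gamma_v$ is a subtree, and $N(B)\le3M$. By (2.1),
\[
N(S)^r\le\theta(3M)^r\big(1+c_0(S)/M\big).
\]
So we can take $c_1=\theta(3M)^r(1_{\rm roots}+c_0/M)$.

\emph{Step 2.} We show that a normalized forest $V$ has a weight $c_2$ which satisfies (3.2) and $c_2(\Gamma)\le C_1$ for all branches.

Let $\tilde V$ consist of the pairs $(v,e)$ with $v\in V$ and $e:\Gamma_v\to\{1,\dots,b\}$, ordered by extension. Attach $y_v$ to $(v,e)$. This forest is normalized, so Step 1 applies to it. Permuting the possible values of $e(u)$, separately for each $u\in V$, gives a group of automorphisms of $\tilde V$. It is transitive on the pairs with a given first entry. Averaging over this group, we may assume that $c_1(v,e)=c_2(v)$ depends only on $v$.

Given $R\subseteq S$, let $\tilde S$ consist of the pairs with $v\in S$ and $e\equiv1$, and the pairs with $v\in R$ and $e=1$ on $\Gamma_v\setminus\{v\}$. This is a subtree containing $b$ copies of each $y_v$, $v\in R$. Therefore
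\[
b^{r/2}N(R)^r\le N(\tilde S)^r\le c_1(\tilde S)\le c_2(S)+b\,c_2(R).
\]

\emph{Step 3.} For an arbitrary forest we use the stopping times of the usual atomic decomposition. Let
\[
V_j=\{v:2^{j-1}<N(\Gamma_v)\le2^j\},\qquad j\in\mathbb Z .
\]
With the induced order, $(2^{-j}y_v)_{v\in V_j}$ is a normalized forest. On $V_j$ let $c$ be $\theta2^{jr}$ times its weight from Step 2. The vertices outside $\bigcup V_j$ carry zero vectors and get weight $0$. Since $S\cap V_j$ is a subtree of $V_j$, (3.2) follows from (2.1). A branch $\Gamma$ meets $V_j$ in a chain, and only if $2^j<2N(\Gamma)$. Summing a geometric series gives (3.1).
\end{proof}

Let $\sigma=\tau^{-1}$. Put
\[
\varphi_K=\frac{|K|}{|\sigma(K)|}1_{\sigma(K)}\ \text{ for }K\in\tau(\cD),\qquad\varphi_K=0\ \text{ otherwise},\qquad\Phi_J=\sup_{K\subseteq J}\varphi_K .
\]
Up to constants the next lemma is due to Smela [Sm]; see also [M2].

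\begin{lemma}
$\displaystyle\|T\|^2=\sup_{J\in\cD}\frac1{|J|}\int\Phi_J$.
\end{lemma}

\begin{proof}
Fix $J$ and let $\cE_\lambda=\{I:\tau(I)\subseteq J,\ w_I>\lambda\}$, so that $\cE_\lambda^*=\{\Phi_J>\lambda\}$. If the scalar sum $\sum x_Ih_I$ has BMO norm at most $1$, then
\[
\sum_{\tau(I)\subseteq J}x_I^2|\tau(I)|=\int_0^\infty\sum_{I\in\cE_\lambda}x_I^2|I|\,d\lambda\le\int_0^\infty|\cE_\lambda^*|\,d\lambda=\int\Phi_J .
\]
Conversely, let $\cE\subseteq\cE_0$ be finite. Write $\max_{I\in\cE}w_I1_I=\sum_{I\in\cE}w_I1_{E_I}$ with disjoint sets $E_I\subseteq I$. The coefficients $x_I=(|E_I|/|I|)^{1/2}$ give BMO norm at most $1$, and $\sum x_I^2|\tau(I)|=\int\max_{I\in\cE}w_I1_I$. Let $\cE$ increase to $\cE_0$.
\end{proof}

We recall the duality that we use. Let $X$ be UMD, $2\le p\le\infty$ and $1/p+1/r=1$. For a finite Haar sum $g=\sum y_Ih_I$ in $X^*$ put
\[
\|g\|_{(r)}=\Big(\int_0^1N(y_I:I\ni t)^r\,dt\Big)^{1/r}.
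\]
For $r>1$ this is equivalent to the norm of $L^r(X^*)$. For $r=1$ it is equivalent to the $L^1$ norm of the dyadic maximal function. Consequently, under the pairing $\sum\langle x_I,y_I\rangle|I|$ of finite Haar sums, $\|\cdot\|_{(r)}$ and the norm of $L^p(X)$ are dual to each other up to constants. For $p=\infty$ one reads $\BMO(X)$ in place of $L^p(X)$. See [M-S], [H-N-V-W], [P].

\begin{prop}
Let $2\le p\le\infty$. Suppose that $X$ is UMD, that $X^*$ has Property $\cA$, and that $X$ has cotype $p$ if $p<\infty$. Then the norm of $T_p$ on $L^p(X)$, or on $\BMO(X)$ if $p=\infty$, is at most $C\|T\|^{1-2/p}$, with $C$ independent of $\tau$.
\end{prop}

\begin{proof}
UMD spaces are $K$-convex, so $X^*$ has type $r$. We may assume $\|T\|<\infty$. Let $b$ be the least integer with $b\ge\|T\|^2$. As $\|T\|\ge1$, we have $b\le2\|T\|^2$.

Let $g=\sum_{K\in\cD^n}y_Kh_K$, and let $c$ be the weight of Lemma 2 for the forest $(y_K)_{K\in\cD^n}$. Averaging (3.1) over the branches gives
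\[
\sum_Kc(K)|K|\le C\|g\|_{(r)}^r. \tag{3.3}
\]
The adjoint of $T_p$ is $T_p^*g=\sum_Iw_I^{1/r}y_{\tau(I)}h_I$. Hence
\[
\|T_p^*g\|_{(r)}^r=\int_0^1N\big(\varphi_K(t)^{1/r}y_K:K\in\cD^n\big)^r\,dt .
\]
For $t\in[0,1)$ and $\lambda>0$ define
\[
R(t,\lambda)=\{K\in\cD^n:\varphi_K(t)>\lambda\},\qquad S(t,\lambda)=\{K\in\cD^n:\Phi_K(t)>\lambda\}.
\]
Then $S(t,\lambda)$ is a subtree containing $R(t,\lambda)$. Group the intervals $K$ according to $2^j<\varphi_K(t)\le2^{j+1}$. By (2.1) and (3.2),
\begin{align*}
N\big(\varphi_K(t)^{1/r}y_K:K\in\cD^n\big)^r&\le\theta\sum_j2^{j+1}N(R(t,2^j))^r\le4\theta\int_0^\infty N(R(t,\lambda))^r\,d\lambda\\
&\le4\theta\,b^{-r/2}\sum_Kc(K)\big(\Phi_K(t)+b\,\varphi_K(t)\big).
\end{align*}
We have $\int\varphi_K\le|K|$, and $\int\Phi_K\le b|K|$ by Lemma 3. Integration and (3.3) give
\[
\|T_p^*g\|_{(r)}\le C\,b^{1/r-1/2}\|g\|_{(r)} .
\]
Since $2/r-1=1-2/p$, duality completes the proof.
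\end{proof}

\section{A universal rearrangement}

We now construct the rearrangement which detects the conditions (iii). A \emph{test map} is a length-preserving injection $\sigma:\cK\to\cD$, with $\cK\subseteq\cD$ finite, such that
\[
|\sigma(\cK\cap J)^*|\le2|J|,\qquad J\in\cD. \tag{4.1}
\]
The chain of translations in the next proof is modelled on [G-M, Example 3.2].

\begin{lemma}
There is a length-preserving bijection $\tau_*$ of $\cD$, with $\|T\|^2\le3$, such that $\tau_*^{-1}$ contains a rescaled copy of every test map. The copy acts between two dyadic intervals of equal length.
\end{lemma}

\begin{proof}
Let $\sigma:\cK\to\cD$ be a test map, with $\cK$ contained in generations $0,\dots,l-1$. For $0\le i\le l$ let $\cK_i$ agree with $\cK$ in the generations $<i$ and with $\sigma(\cK)$ in the others. We have a cycle of bijections
\[
\sigma(\cK)=\cK_0\to\cK_1\to\dots\to\cK_l=\cK\to\cK_0 .
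\]
The last arrow is $\sigma$. The arrow $\cK_i\to\cK_{i+1}$ is $\sigma^{-1}$ in generation $i$ and the identity elsewhere. Each arrow satisfies (4.1).

Take disjoint dyadic intervals $U_0,\dots,U_l$ of equal length, place an affine copy of $\cK_i$ in $U_i$, and let $\sigma_*$ act on the copies by these arrows. Do this for each of the countably many test maps, keeping all the intervals $U_i$ disjoint. Let $\sigma_*$ fix every other interval.

If $J$ lies in some $U_i$, then $|\sigma_*(\cD\cap J)^*|\le3|J|$ by (4.1). Otherwise every interval in $\cD\cap J$ that is moved lies in some $U_i\subseteq J$, and the bound is $2|J|$. Apply Lemma 3 to $\tau_*=\sigma_*^{-1}$.
\end{proof}

Next we realize an arbitrary random subtree by a test map.

\begin{lemma}
Let $(y_I)_{I\in\cD^n}$ and $S_0,\dots,S_{m-1}$ be as in Lemma 1(iii), with $m>2^n$. There are a test map $\sigma:\cK\to\cD$ and vectors $(z_K)_{K\in\cK}$ such that
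\[
N(z_K:K\ni t)\le1\ \text{ for all }t,\qquad N(z_K:\sigma(K)\ni t)=N(S_s)\ \text{ for }\frac sm\le t<\frac{s+1}m .
\]
\end{lemma}

\begin{proof}
Let $A_I=\{s:I\in S_s\}$. Then $\#A_I\le m|I|$, and $A_{I'}\subseteq A_I$ for $I'\subseteq I$. Enumerate $\cD^n$ as $I_1,I_2,\dots$ in order of decreasing length. For $I=I_j$ put $\rho_I=m^{-j}$ and $\delta_I=\rho_I/(m|I|)$. Then
\[
\delta_I\le\rho_I,\qquad\rho_{I'}\le\delta_I\quad\text{for }I'\subsetneq I. \tag{4.2}
\]

Starting from the unit square, halve dyadic rectangles $I\times Z$ by the following rule. If $|Z|>\delta_I$, halve $Z$. If $|Z|=\delta_I$ and $|I|>2^{-n}$, halve $I$. Otherwise stop. Every $I\times Z$ with $I\in\cD^n$ and $|Z|=\delta_I$ occurs. Perform the same sequence of halvings on $[0,1)$. This assigns to each rectangle that occurs a dyadic interval $L(I\times Z)$ of length $|I||Z|$. The assignment preserves inclusion and disjointness.

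Let $I\in\cD^n$, and let $D$ be a dyadic interval of length $\rho_I$. It has $m|I|$ dyadic subintervals of length $\delta_I$. Choose distinct ones $Z(I,D,s)$, $s\in A_I$. Let $\cK$ consist of all the intervals $K=L(I\times Z(I,D,s))$, and set
\[
\sigma(K)=\frac{s+D}m,\qquad z_K=y_I .
\]
Both $K$ and $\sigma(K)$ have length $\rho_I/m$. Since the $\rho_I$ are distinct, $\sigma$ is injective.

We check (4.1). If $\cK\cap J\ne\emptyset$, then $J=L(I\times Z)$ for a rectangle with $|Z|\ge\delta_I$. The members of $\cK\cap J$ that come from $I$ are disjoint, so their images cover measure at most $|J|$. Any other member comes from a triple $(I',D,s)$ with $I'\subsetneq I$ and $Z(I',D,s)\subseteq Z$. Then $s\in A_I$, and $D\subseteq Z$ by (4.2). Its image therefore lies in $\bigcup_{s\in A_I}(s+Z)/m$, a set of measure at most $|I||Z|=|J|$.

The members of $\cK$ containing a given point come from distinct intervals $I$ on one branch of $\cD^n$. This gives the first assertion. A point of $[s/m,(s+1)/m)$ lies in exactly one $\sigma(K)$ for each $I\in S_s$, and in no other. This gives the second.
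\end{proof}

\begin{proof}[Proof of Theorems 1 and 2]
Let $2\le p\le\infty$, and let $\|\cdot\|$ be the norm of $L^p(X)$, or of $\BMO(X)$ if $p=\infty$.

(iii) $\Rightarrow$ (ii): This is Proposition 1. The lower bound in Theorem 1 follows by restricting to a line in $X$.

(ii) $\Rightarrow$ (i): This follows from [M1, Theorem 2].

(i) $\Rightarrow$ (iii): We use (i) only for $\tau_*$. By Lemma 4 and rescaling there is $B$ such that, for all test maps,
\[
\Big\|\sum_{K\in\cK}x_Kh_K\Big\|\le B\Big\|\sum_{K\in\cK}x_Kh_{\sigma(K)}\Big\|. \tag{4.3}
\]
We make three choices of $\sigma$. The first two are essentially the examples of [G-M].

Let $\cE\subseteq\cF$ be finite collections. Put $\sigma(I/2)=I/2$ for $I\in\cE$, and $\sigma((1+I)/2)=I/2$ for $I\in\cF\setminus\cE$. This is a test map. Restricting the left side of (4.3) to $[0,1/2)$ gives
\[
\Big\|\sum_{I\in\cE}x_Ih_I\Big\|\le B\Big\|\sum_{I\in\cF}x_Ih_I\Big\|. \tag{4.4}
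\]
For $p<\infty$ this is the UMD property. For $p=\infty$ it implies UMD as well, since a martingale transform which is bounded on $\BMO(X)$ is bounded on $L^2(X)$; see [M-T].

Let $p<\infty$, and take disjoint dyadic intervals $U_1,\dots,U_n$ of equal length. Let $\sigma$ translate the dyadic subintervals of $U_j$ of length $2^{-j}|U_j|$ into $U_1$, and give them all the coefficient $x_j$. Then (4.3) reads $\sum\|x_j\|_X^p\le B^p\,\E\|\sum\varepsilon_jx_j\|_X^p$, with independent signs $\varepsilon_j$. So $X$ has cotype $p$.

Finally, as $X$ is UMD, (4.3), (4.4) and duality give
\[
\Big\|\sum z_Kh_{\sigma(K)}\Big\|_{(r)}\le C\Big\|\sum z_Kh_K\Big\|_{(r)},\qquad z_K\in X^*,
\]
for all test maps. Take data as in Lemma 1(iii), and repeat the list of subtrees until $m>2^n$. The test map of Lemma 5 yields $m^{-1}\sum_sN(S_s)\le C$. By Lemma 1, $X^*$ has Property $\cA$.
\end{proof}

\section{Rearrangements preserving $\BMO(L^q)$ for $q<2$}

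Fix $1<q<2$. Constants in this section depend only on $q$, unless stated otherwise. For a scalar Haar sum $x=\sum x_Ih_I$ put
\[
H(x)=\int\Big(\sum x_I^21_I\Big)^{q/2},\qquad x_\cL=\sum_{I\in\cL}x_Ih_I .
\]
The functional $H$ is subadditive on sums with disjoint Haar supports. By approximation we may replace $L^q[0,1]$ by $\ell^q$. If $f$ has the scalar components $x^i$, the inequalities of John--Nirenberg and Paley give
\[
\|f\|_{\BMO(\ell^q)}^q\sim\sup_{K\in\cD}\frac1{|K|}\sum_iH(x^i_{\cD\cap K}). \tag{5.1}
\]
The next lemma uses the maximal function method of [Sm] and [M2].

\begin{lemma}
For finite $\cL\neq\emptyset$, the supremum of $H(Tx)/H(x)$ over $x=x_\cL\ne0$ is equivalent to $\kappa(\cL)$.
\end{lemma}

\begin{proof}
Given $x=x_\cL$, let $\cF_j=\{I\in\cL:4^{j-1}<\sum_{K\supseteq I}x_K^2\le4^j\}$. Then
\[
\sum_{I\in\cF_j}x_I^2|I|\le4^j|\cF_j^*|,\qquad\sum_j2^{jq}|\cF_j^*|\le CH(x).
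\]
Apply H\"older's inequality, and then the definition of $\kappa$ to the maximal intervals of $\cF_j$:
\[
H(Tx_{\cF_j})\le\Big(\int\sup_{I\in\cF_j}w_I^{q/(2-q)}1_{\tau(I)}\Big)^{1-q/2}\Big(\sum_{I\in\cF_j}x_I^2|I|\Big)^{q/2}\le\kappa(\cL)\,2^{jq}|\cF_j^*| .
\]
Summing over $j$ gives $H(Tx)\le C\kappa(\cL)H(x)$.

For the converse fix $K$ with $\cL\cap K\neq\emptyset$. Write
\[
\sup_{I\in\cL\cap K}w_I^{q/(2-q)}1_{\tau(I)}=\sum_{I\in\cL\cap K}w_I^{q/(2-q)}1_{E_I}
\]
with disjoint $E_I\subseteq\tau(I)$, and let $a$ be the integral of this function. Define $x$ by $x_I^2=w_I^{2/(2-q)}|E_I|/|\tau(I)|$ for $I\in\cL\cap K$. Then $\sum x_I^2|I|=a$, so $H(x)\le|K|^{1-q/2}a^{q/2}$.

For nonnegative functions $u_k$, the conditional expectations $\E_k$ of a filtration, and $0<\alpha\le1$, one has $\E(\sum u_k)^\alpha\le2\,\E(\sum\E_ku_k)^\alpha$; see [B, Theorem 20.1]. Take the dyadic filtration, $\alpha=q/2$ and $u_k=\sum_{|\tau(I)|=2^{-k}}w_I^{2/(2-q)}1_{E_I}$. This gives $a\le2H(Tx)$. Hence $H(Tx)/H(x)\ge\frac12(a/|K|)^{1-q/2}$.
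\end{proof}

\begin{proof}[Proof of Theorem 3]
Assume Property $\cP_q$. Given $f=(x^i)$ and $J$, let $\cE$ be the set of $I$ in the Haar support of $f$ with $\tau(I)\subseteq J$. Split $\cE$ as in (2.5). By Lemma 6, and by (5.1) applied to the maximal intervals of each $\cL_j$,
\[
\sum_iH(Tx^i_\cE)\le C\sum_j\kappa(\cL_j)\sum_iH(x^i_{\cL_j})\le C\|f\|_{\BMO(\ell^q)}^q\sum_j\kappa(\cL_j)|\cL_j^*| .
\]
So $T$ is bounded, by (2.5) and (5.1).

Conversely, let $T$ be bounded. We use a separation argument as in Maurey's factorization theorem. Fix $J$ and a finite $\cE\ne\emptyset$ with $\tau(\cE)^*\subseteq J$. Let $K$ run over the finitely many dyadic intervals containing a member of $\cE$. By (5.1) there is $B$, independent of $J$ and $\cE$, such that no finite sum of vectors
\[
\Big(H(Tx)-B\frac{|J|}{|K|}H(x_{\cD\cap K})\Big)_K,\qquad x=x_\cE,
\]
has all its coordinates positive. These sums form a convex cone. Separating it from the open positive orthant, we obtain $\mu_K\ge0$ with $\sum\mu_K=1$ and
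\[
H(Tx)\le B|J|\sum_K\frac{\mu_K}{|K|}H(x_{\cD\cap K}),\qquad x=x_\cE. \tag{5.2}
\]
Put $W=\sum\mu_K1_K/|K|$ and $W_I=\sum_{K\supseteq I}\mu_K/|K|$. Taking $x=h_I$ shows that $W_I>0$ for $I\in\cE$. Let
\[
\cL_j=\{I\in\cE:2^{j-1}<W_I\le2^j\}.
\]
Suppose $x=x_{\cL_j}$. The integrand of $H(x_{\cD\cap K})$ vanishes at $t$ unless $t\in\cL_j^*$ and $K$ contains the smallest $I\in\cL_j$ with $t\in I$. So (5.2) gives $H(Tx)\le B|J|2^jH(x)$, and $\kappa(\cL_j)\le CB|J|2^j$ by Lemma 6. Moreover
\[
\sum_j2^j|\cL_j^*|\le\sum_j2^j|\{W>2^{j-1}\}|\le4\int W=4 .
\]
This proves (2.5).
\end{proof}

\section{Examples}

\begin{prop}
Property $\cA$ implies (2.6), and (2.6) implies cotype $2$. Hence the spaces $X$ of Theorem 1 have type $2$.
\end{prop}

\begin{proof}
Take $(\eta_j')$ independent of $(\eta_j)$. Let $V$ be the forest of sequences $(z_1,\dots,z_j)$, $j\le n$, where $z_i$ is a value of $\eta_i$. Attach $z_j$ to this vertex. The $\eta_j'$ define a random branch $\Gamma$. Add to it the vertices $(\eta_1',\dots,\eta_{j-1}',\eta_j)$, $j\le n$, to get a subtree $S$. Then $\PP(v\in S)\le2\PP(v\in\Gamma)$. Lemma 2 with $r=b=1$ gives
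\[
\E N(\eta_1,\dots,\eta_n)\le\E N(S)\le2\,\E c(S)\le4\,\E c(\Gamma)\le4C\,\E N(\Gamma).
\]

Now let $y_1,\dots,y_k\ne0$ with $\sum\|y_i\|^2=1$. Let $\eta_1=\dots=\eta_n$ equal $n^{-1/2}y_i/\|y_i\|$ with probability $\|y_i\|^2$. The left side of (2.6) is $1$. By the law of large numbers the right side tends to $C\,N(y_1,\dots,y_k)$. This is cotype $2$. The last assertion follows because UMD spaces are $K$-convex.
\end{proof}

\begin{prop}
Let $\cM$ be a von Neumann algebra with a normal faithful semifinite trace, and let $2\le q<\infty$. Then $L^q(\cM)$ satisfies the conditions of Theorem 1, and those of Theorem 2 for $p\ge q$.
\end{prop}

\begin{proof}
The space is UMD and has cotype $q$. For these facts and the inequalities quoted below see [P-X]. We verify Lemma 1(ii) in $L^r(\cM)$, where $1/r+1/q=1$. By approximation we may assume that the trace is finite.

Put $\alpha=r/2$. For positive $A,B,Q\in L^\alpha(\cM)$,
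\[
\tr(A+B+Q)^\alpha-\tr(A+B)^\alpha\le\tr(A+Q)^\alpha-\tr A^\alpha. \tag{6.1}
\]
It suffices to check this for bounded operators with $A$ invertible. The right side is then $\alpha\int_0^1\tr((A+tQ)^{\alpha-1}Q)\,dt$, the left side is the same with $A+B$ for $A$, and $u\mapsto u^{\alpha-1}$ is operator decreasing.

For $a=(a_v)$ in $L^r(\cM)$ put $F_a(R)=\tr(\sum_{v\in R}a_v^*a_v)^\alpha$. Insert the vertices of a subtree $S$ one by one, ancestors first. By (6.1),
\[
F_a(S)\le\sum_{v\in S}\big(F_a(\Gamma_v)-F_a(\Gamma_v\setminus\{v\})\big).
\]
The terms are nonnegative, and there is equality when $S$ is a branch. So $\E F_a(S)\le\E F_a(\Gamma)$ for $S,\Gamma$ as in Lemma 1(ii).

The Khintchine inequality of Lust-Piquard and Pisier says that $N(R)^r$ is equivalent to the infimum of $F_a(R)+F_d(R)$ over all decompositions $y_v=a_v+d_v^*$. On each branch choose a decomposition $a^\Gamma,d^\Gamma$ for which this sum is at most $C$. Discard the vertices with $\PP(v\in\Gamma)=0$, and put
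\[
a_v=\E(a_v^\Gamma\mid v\in\Gamma),\qquad d_v=\E(d_v^\Gamma\mid v\in\Gamma).
\]
Then $y_v=a_v+d_v^*$. Apply the Stein inequality of Pisier and Xu,
\[
\Big\|\Big(\sum|\E_jf_j|^2\Big)^{1/2}\Big\|_r\le C_r\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_r,
\]
with $\E_j$ the conditional expectation given the first $j$ vertices of $\Gamma$. It gives $\E F_a(\Gamma)+\E F_d(\Gamma)\le C$. Hence $\E N(S)^r\le C\,\E(F_a(S)+F_d(S))\le C$.
\end{proof}

The remaining examples are iterated mixed norm spaces. That constants multiply under such iteration, along a lexicographic order, was used by Qiu [Q] for the UMD constant.

\begin{lemma}
Let $n\ge2$ and $Y=Y_1(Y_2(\cdots Y_k))$, where $Y_i=\ell_n^{a_i}(\ell_n^{b_i})$ and $1\le a_i,b_i\le Q<\infty$. If $Y$ has Property $\cA$ with constant $M$, then
\[
M\ge\frac{c_Q}{k+1}\prod_{i=1}^k(n-1)^{1/b_i-1/a_i}.
\]
\end{lemma}

\begin{proof}
For distinct unit vectors of $Y$, $N$ is equivalent to the norm of their sum, with constants depending only on $Q$. This follows from the inequalities of Jensen and Minkowski.

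Order the nonempty words of length at most $k$ over $\{1,\dots,n-1\}$ lexicographically, each word preceding its extensions. A \emph{family} consists of the $n-1$ words that differ only in the last letter. A \emph{colouring} is a map $\chi$ from the words to $\{1,\dots,n\}$ which is injective on each family. The vertices of our forest at level $\alpha$ are the restrictions of colourings to $\{\beta:\beta\le\alpha\}$; they are ordered by extension. If $\alpha=j_1\dots j_k$ has length $k$, such a vertex carries the unit vector with index
\[
\big((\chi(j_1),j_1),\ (\chi(j_1j_2),j_2),\ \dots,\ (\chi(j_1\dots j_k),j_k)\big).
\]
Here the colour is the outer index in each $Y_i$. The other vertices carry $0$. Branches correspond to colourings, and the sum of the vectors on a branch has norm $\prod(n-1)^{1/a_i}$.

Let $\chi$ be a uniformly random colouring and $\Gamma$ its branch. To \emph{switch} a word means to give it the colour that is unused in its family. For each $\alpha$ of length $k$, start from $\chi$, switch the $k$ prefixes of $\alpha$, and restrict to level $\alpha$. Let $S$ be the subtree generated by these vertices. The unused colour in the family of $j_1\dots j_i$ does not depend on $j_i$. So the sum of the vectors at the generating vertices has norm $\prod(n-1)^{1/b_i}$.

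If $\beta\le\alpha$, every prefix of $\alpha$ which is $\le\beta$ is a prefix of $\beta$. Thus each vertex of $S$ at level $\beta$ arises from $\chi$ by switching the first $i$ prefixes of $\beta$, for some $0\le i\le k$. Each such operation is a bijection of the set of colourings. Hence $\PP(v\in S)\le(k+1)\PP(v\in\Gamma)$. Property $\cA$ now gives $\E N(S)\le(k+1)M\max_\Gamma N(\Gamma)$, which proves the lemma.
\end{proof}

Consider $X=\ell^{q_1}(\cdots\ell^{q_d})$. It is UMD exactly when all $q_i\in(1,\infty)$, and we assume this. If $q_1\ge\dots\ge q_d\ge2$, then $X^*$ embeds in $L^{q_1'}$ by stable random variables, so it has Property $\cA$. If $q_d<2$, Proposition 2 excludes $X$. If $q_i<q_{i+1}$ for some $i$, Lemma 7 with $k=1$ excludes it. This is the classification stated in the introduction. For instance, Theorem 1(i) fails for $\ell^2(\ell^4)$, which is a UMD space of type $2$.

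Finally we show that Property $\cA$ cannot be weakened to (2.6).

\begin{prop}
There is a UMD lattice $X$ of type $2$ such that $X^*$ satisfies (2.6) but does not have Property $\cA$.
\end{prop}

\begin{proof}
We use complex scalars, and Hoffmann-J\o rgensen's inequality [L-T, Chapter 6]: for independent symmetric vectors $\zeta_j$ in any Banach space and $1\le s\le4$,
\[
\Big\|\sum\zeta_j\Big\|_{L^s}\le C\Big\|\sum\zeta_j\Big\|_{L^1}+C\big\|\max\|\zeta_j\|\big\|_{L^s}. \tag{6.2}
\]

\emph{Step 1.} Fix $k$ and $n$. Put $1/s_i=1/4+i/(4k)$ for $0\le i\le k$, so that $s_0=4$ and $s_k=2$. Let
\[
W_i=\ell_n^{s_i}(\ell_n^{s_{i-1}}),\quad U_i=W_1(\cdots W_i),\quad Z_i=W_{i+1}(\cdots W_k),\quad Z=U_i(Z_i),
\]
where $U_0$ and $Z_k$ are the scalars. Put $D=n^{1/(4k)}$. Let $\xi_j$ be $Z$-valued vectors on a finite probability space $\Omega$, and let $\xi_j'(\omega)=\xi_j(\omega_j)$ on a power of $\Omega$. We claim that
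\[
\Big\|\Big(\sum|\xi_j'|^2\Big)^{1/2}\Big\|_{L^4(Z)}\le C_kD\,\Big\|\Big(\sum|\xi_j|^2\Big)^{1/2}\Big\|_{L^4(Z)}, \tag{6.3}
\]
with $C_k$ independent of $n$.

Put $F=(\sum|\xi_j|^2)^{1/2}$. Let $G_i$ be the norm of $\sum\varepsilon_j\xi_j'$ in $U_i(L^{s_i}(Z_i))$. By Khintchine's inequality the left side of (6.3) is at most $CG_0$. As $Z$ is $2$-convex, $G_k\le\|F\|_{L^2(Z)}$. Let $1\le i\le k$ and $s=s_{i-1}$. Both exponents of $W_i$ are at most $s$, so Minkowski's inequality lets us move $L^s$ inside $W_i$. Then (6.2) in $Z_i$ gives
\[
G_{i-1}\le C(G_i+\Lambda_i),\qquad\Lambda_i=\Big\|\Big(\sum_j\E\|\xi_j\|_{Z_i}^s\Big)^{1/s}\Big\|_{U_i}.
\]
We have $\|\cdot\|_{\ell^s}\le\|\cdot\|_{W_i}\le D\|\cdot\|_{\ell^s}$. Moreover $Z_{i-1}$ is $s$-concave and $U_{i-1}$ is $s$-convex, both with constant $1$, and $s\ge2$. Using these facts in turn,
\[
\Lambda_i\le D\Big\|\Big(\E\sum_j\|\xi_j\|_{Z_{i-1}}^s\Big)^{1/s}\Big\|_{U_{i-1}}\le D\|F\|_{U_{i-1}(L^s(Z_{i-1}))}\le D\|F\|_{L^4(Z)} .
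\]
This proves (6.3). Note that $D$ enters only to the first power.

\emph{Step 2.} Enlarge $C_k$ so that it also bounds the UMD constant of $Z$ in $L^4$, for all $n$. For $\ell^2$ in place of $Z$, (6.3) holds with an absolute constant, because
\[
\E\Big(\sum\|\xi_j'\|^2\Big)^2\le\Big(\sum\E\|\xi_j\|^2\Big)^2+\sum\E\|\xi_j\|^4\le2\,\E\Big(\sum\|\xi_j\|^2\Big)^2 .
\]
Choose $\vartheta\in(0,1)$ with $C_k^\vartheta\le2$. Then choose $n$ with
\[
2\le(n-1)^{\vartheta/(4k)}\le n^{\vartheta/(4k)}\le4 .
\]
Let $X_k=[\ell^2,Z]_\vartheta$, where $\ell^2$ is taken over the index set of $Z$. This is a space of the same form as $Z$, with $1/s_i$ replaced by $(1-\vartheta)/2+\vartheta/s_i$. The map $(\xi_j)\mapsto(\xi_j')$ is linear. By interpolation, both the constant of (6.3) in $X_k$ and the UMD constant of $X_k$ are bounded independently of $k$.

Hence $X=(\bigoplus X_k)_{\ell^4}$ is UMD and satisfies (6.3) with an absolute constant. It is $2$-convex and $4$-concave, so it has type $2$. Lemma 7 applies to $X_k^*$ with $1/b_i-1/a_i=\vartheta/(4k)$, and gives $M\ge c\,2^k/(k+1)$. So $X^*$ does not have Property $\cA$.

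\emph{Step 3.} It remains to prove (2.6) in $X^*$. In this $2$-concave lattice, $N$ is equivalent to the Rademacher averages and to the norm of the square function. Given $(\eta_j)$, take a norming sequence $(\xi_j)$ in $L^4(X(\ell^2))$. Passing to independent copies of the pairs $(\xi_j,\eta_j)$ does not change $\sum\E\langle\xi_j,\eta_j\rangle$. So (6.3) yields
\[
\|N(\eta_1,\dots,\eta_n)\|_{L^{4/3}}\le C\|N(\eta_1',\dots,\eta_n')\|_{L^{4/3}}. \tag{6.4}
\]
Let $\lambda=\E N(\eta_1',\dots,\eta_n')$, so that $\E\max\|\eta_j'\|\le\lambda$. Split each $\eta_j$ according to whether $\|\eta_j\|\le2\lambda$. By (6.4) and (6.2) the small parts contribute at most $C\lambda$ to the left side of (2.6).

With probability at least $1/2$ no $\|\eta_j'\|$ exceeds $2\lambda$. Consider the disjoint events on which $\|\eta_j'\|$ is the only one that does. By independence,
\[
\sum_j\E\|\eta_j\|1_{\{\|\eta_j\|>2\lambda\}}\le2\,\E\max\|\eta_j'\|\le2\lambda .
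\]
This bounds the contribution of the large parts and proves (2.6).
\end{proof}

\section*{References}
\parindent0pt
\parskip4pt

[A-D-S-Y] S. Agrawal, Y. Ding, A. Saberi, Y. Ye, Price of correlations in stochastic optimization, Oper. Res. {\bf 60} (2012), 150--162.

[B] D.L. Burkholder, Distribution function inequalities for martingales, Ann. Probab. {\bf 1} (1973), 19--42.

[G-M] S. Geiss, P.F.X. M\"uller, Extrapolation of vector valued rearrangement operators, J. London Math. Soc. {\bf 80} (2009); arXiv:0902.1962.

[G-M-P] S. Geiss, P.F.X. M\"uller, V. Pillwein, A remark on extrapolation of rearrangement operators on dyadic $H^s$, $0<s\le1$, Studia Math. {\bf 171} (2005).

[H-N-V-W] T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, Analysis in Banach Spaces I, II, Springer, 2016, 2017.

[K-M] A. Kamont, P.F.X. M\"uller, Rearrangements with supporting trees, isomorphisms and combinatorics of coloured dyadic intervals, arXiv:0909.4926.

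[K-S] S. Kwapie\'n, C. Sch\"utt, Some combinatorial and probabilistic inequalities and their application to Banach space theory II, Studia Math. {\bf 95} (1989), 141--154.

[L-T] M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.

[M-T] T. Mart\'\i nez, J.L. Torrea, Boundedness of vector-valued martingale transforms on extreme points and applications, J. Aust. Math. Soc. {\bf 76} (2004), 207--221.

[M1] P.F.X. M\"uller, Rearrangements of the Haar system which preserve BMO, arXiv:math/9601205; Proc. London Math. Soc. {\bf 75} (1997), 600--618.

[M2] P.F.X. M\"uller, Extrapolation of vector valued rearrangement operators II, J. London Math. Soc. {\bf 85} (2012); arXiv:0902.1330.

[M-S] P.F.X. M\"uller, G. Schechtman, Several results concerning unconditionality in vector valued $L^p$ and $H^1(\cF_n)$ spaces, Illinois J. Math. {\bf 35} (1991), 220--233.

[N-S] A. Naor, G. Schechtman, Pythagorean powers of hypercubes, arXiv:1501.05213.

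[P] G. Pisier, Martingales in Banach Spaces, Cambridge University Press, 2016.

[P-X] G. Pisier, Q. Xu, Non-commutative martingale inequalities, Comm. Math. Phys. {\bf 189} (1997), 667--698; Non-commutative $L^p$-spaces, in: Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

[Q] Y. Qiu, On the UMD constants for a class of iterated $L_p(L_q)$ spaces, arXiv:1112.0739.

[Se] E. Semyonov, On the equivalence in $L_p$ of rearrangements of the Haar system, Soviet Math. Dokl. {\bf 19} (1978), 1292--1294.

[Sm] K. Smela, Continuous rearrangements of the Haar system in $H_p$ for $0<p<\infty$, Studia Math. {\bf 189} (2008).

\end{document}
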